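\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\rt}{\mathfrak r}
\newcommand{\mh}{\mu_{\mathrm{har}}}

\title{Sharp Asymptotics for Logarithmic Tree Factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Amini proved that the logarithmic factorials $n!_\Gamma$ of a weakly complete transient tree grow like $nH$, where $H$ is the effective resistance, and that the greedy sequences defining them are equidistributed with respect to the harmonic measure.

We give a quantitative form of this theorem for all trees. The factorials and the distribution of greedy sequences are determined, up to an optimal factor of two, by the electrical network inside a ball. For every transient tree we find the order of the error $nH-n!_\Gamma$, again with optimal constants, and we prove sharp discrepancy bounds. For a class containing the Galton--Watson trees without leaves, we obtain a second term governed by the dimension of the harmonic measure. We also answer a question of Amini in the negative.
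\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a tree with root $\rt$ and positive edge lengths $\ell_e$, and let $\Gamma$ be the corresponding metric tree. Edges point away from the root, and $|\xi|$ is the distance from $\rt$ to $\xi\in\Gamma$. By a \emph{path} we mean a maximal oriented path starting at $\rt$. For two paths $\rho,\tau$, let $\langle\rho,\tau\rangle$ be the length of $\rho\cap\tau$.

A sequence of paths $\rho_0,\rho_1,\dots$ is \emph{factorial-determining} if each $\rho_n$ minimizes $\sum_{j<n}\langle\rho,\rho_j\rangle$ among the paths $\rho$ still available. An infinite path may be used once, and a path ending at a leaf as many times as the prescribed \emph{capacity} of that leaf allows. Amini~\cite{Am} showed that the minimum is independent of the choices made. It is the \emph{logarithmic factorial} $n!_\Gamma$, which we also write $a_n$. For the tree of residue classes of a set $S$ of integers of a local field, with the \emph{standard length} $\ell\equiv1$, it is the valuation $n!_S$ of Bhargava's factorial~\cite{Bh}.

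Let $\omega_n(e)$ be the number of paths among $\rho_0,\dots,\rho_{n-1}$ which contain the edge $e$. The tree is \emph{weakly complete} if every infinite path with finitely many branching vertices has infinite length. The main result of~\cite{Am} (Theorems 1.6 and 1.7 there) concerns infinite, locally finite, weakly complete trees. It says that $n!_\Gamma/n\to\infty$ if the random walk with conductances $1/\ell_e$ is recurrent, and that in the transient case
\begin{equation}\label{eq:amini}
n!_\Gamma/n\longrightarrow\|\eta\|^2,\qquad \omega_n(e)/n\longrightarrow\eta(e),
\end{equation}
where $\eta$ is the unit current flow. It gives no growth rate in the first case and no rate of convergence in the second. We supply both.

For subsets of local fields, the first limit in~\eqref{eq:amini} is the valuative capacity, which has been computed for many particular sets, see e.g.~\cite{Jo,FJ}. Exact formulas of Legendre type are known for the sets with a spherically symmetric tree~\cite{Amice,EF}, and their sums over all primes are studied in~\cite{DN}. We know of no earlier two-sided estimate for general trees.

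\subsection{Normal form}
By~\cite[\S1.2]{Am}, a vertex of infinite valence acts as a leaf of infinite capacity, and a leaf of finite capacity $k$ can be replaced by $k$ infinite rays. Moreover, stretching the final unbranched part of an infinite path changes no pairing between distinct paths. Without changing the factorials or the greedy procedure, we may therefore bring any tree to the following form:
\begin{center}
\emph{$\Gamma$ is locally finite and weakly complete, and all its leaves have infinite capacity.}
\end{center}
All electrical quantities refer to this normal form, with the leaves and infinity grounded. We discard the cases where $\Gamma$ is a point or the factorial sequence is finite.

Let $H\in(0,\infty]$ be the effective resistance from $\rt$ to the ground. We call $\Gamma$ \emph{transient} if $H<\infty$, and \emph{recurrent} otherwise. In the transient case, $\eta$ is the unit current flow and $g$ is its voltage, the \emph{Green function}, so that $g(\rt)=\|\eta\|^2=H$. For the trees in~\eqref{eq:amini}, passing to the normal form changes neither $H$ nor $\eta$.

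\subsection{Growth and distribution for arbitrary trees}
Ground in addition all the points at distance $x$ from the root. Let $R(x)$ be the resulting effective resistance and $\eta_x$ the unit current flow, with $R(0)=0$.

\begin{thm}\label{thm:growth}
For every tree and every $n\geq1$,
\[\frac{n+1}2\,R(n!_\Gamma)\ \leq\ n!_\Gamma\ \leq\ n\,R(n!_\Gamma).\]
For each $n$, each of the two inequalities is an equality for some tree.
\end{thm}

\begin{thm}\label{thm:distr}
Fix a factorial-determining sequence and an edge $e$.
\begin{itemize}
\item[(1)] If $\Gamma$ is recurrent, all the limit points of $\omega_n(e)/\bigl(n\,\eta_{a_n}(e)\bigr)$ lie in $[\frac12,2]$. Both endpoints occur.
\item[(2)] We have $a_{2n}/a_n\to2$ if and only if $R(2x)/R(x)\to1$ as $x\to\infty$. In this case
\[a_n\sim nR(a_n)\qquad\text{and}\qquad \omega_n(e)/n-\eta_{a_n}(e)\longrightarrow0.\]
\end{itemize}
\end{thm}

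Since $R(x)$ increases to $H$, part (2) applies to every transient tree, where it gives back~\eqref{eq:amini}.

\subsection{The error term for transient trees}
Suppose that $\Gamma$ is transient, and put
\[W_n:=nH-n!_\Gamma .\]
A \emph{cut} is a finite subset $\Pi$ of $\Gamma$ which meets each path in exactly one point. Let $R_\Pi$ be the effective resistance between $\rt$ and $\Pi$. Let $L_\Pi$ be the mean distance from $\rt$ to the point where the random walk first hits $\Pi$. Define
\[\Lambda(t):=\inf_\Pi\,\bigl\{\,t\,(H-R_\Pi)+L_\Pi-R_\Pi\,\bigr\}\qquad(t\geq0).\]
The infimum can be replaced, up to a factor of two, by a single resistance. Namely, let $\widehat R(n)$ be the resistance from $\rt$ to the boundary of the subtree $\{\xi:|\xi|\leq H+(n-1)g(\xi)\}$, that is, the supremum of $R_\Pi$ over the cuts contained in this subtree.

\begin{thm}\label{thm:error}
The following hold for every transient tree and every $n\geq1$.
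\begin{itemize}
\item[(1)] $0\leq W_n\leq\Lambda(n)$.
\item[(2)] $\sum_{m=1}^nW_m\geq\frac12\sum_{m=1}^n\Lambda(m)$.
\item[(3)] If $\epsilon\Lambda(n)\geq H$, then $W_m>\epsilon\Lambda(n)$ for all but at most $30\epsilon n$ integers $1\leq m\leq n$.
\item[(4)] $n\bigl(H-\widehat R(n)\bigr)\leq\Lambda(n)\leq2n\bigl(H-\widehat R(n)\bigr)$.
\end{itemize}
The constants $1$ in {\rm(1)} and $\frac12$ in {\rm(2)} are optimal, even as $n\to\infty$.
\end{thm}

Thus either $W_n$ and $\Lambda(n)$ are both bounded, or they have the same order outside a set of arbitrarily small upper density. Exceptions are unavoidable. For the $q$-ary tree, $W_n=s_q(n)/(q-1)$ with $s_q$ the sum of digits in base $q$, and this is constant on the powers of $q$. Among subsets of a local field, this tree has the smallest mean error, up to $O(1)$.

\begin{cor}\label{cor:local}
Let $S$ be a transient subset of the valuation ring of a local field with $q$ residue classes. Then $\frac1n\sum_{m\leq n}(mH-m!_S)\geq\frac12\log_qn-O(1)$, with equality up to $O(1)$ for the whole ring.
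\end{cor}

The same quantity controls the second limit in~\eqref{eq:amini}. Let $H_e$ be the resistance of the branch formed by the edge $e$ and its descendants.

\begin{thm}\label{thm:disc}
Let $\Gamma$ be transient. For every factorial-determining sequence, every $n\geq1$ and every edge $e=vw$,
\[|\omega_n(e)-n\eta(e)|\ \leq\ \min\Bigl\{\frac{W_n}{g(v)},\ 1+\sqrt{nW_n/\ell_e}\Bigr\}.\]
If $T$ has standard length and no leaves, and $H_e\leq\kappa$ for all $e$, then
\[\sup_e|\omega_n(e)-n\eta(e)|=O_\kappa(\log n)\qquad(n\geq2).\]
Neither term of the minimum can be multiplied by a constant smaller than one, and the order $\log n$ is attained.
\end{thm}

The second hypothesis holds with $\kappa=2$ whenever all the vertices are branching.

\subsection{A Stirling formula}
Suppose that $T$ is transient, with standard length and no leaves. Write $\rho(k)$ for the vertex of generation $k$ on a path $\rho$, and $\eta(v)$ for the current entering $v$, with $\eta(\rt)=1$. The harmonic measure $\mh$ gives mass $\eta(v)$ to the set of paths through $v$. Its \emph{local dimension} at $\rho$ is $\delta(\rho)=-\lim_k\frac1k\log\eta(\rho(k))$.

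\begin{thm}\label{thm:stirling}
Assume that $g(v)\leq C\exp(-c|v|)$ for some $C,c>0$, and that $\delta$ exists and is finite $\mh$-almost everywhere. Put $\gamma=\int\delta^{-1}d\mh$. Then, as $n\to\infty$ in a set of density one,
\[n!_T=Hn-\Bigl(\frac\gamma2+o(1)\Bigr)\log n .\]
This applies to almost every Galton--Watson tree without leaves whose mean offspring lies in $(1,\infty)$, and $1/\gamma$ is then the dimension of the harmonic measure.
\end{thm}

Some of these statements have relatives in other settings. The number $W_n$ is the analogue of the logarithm of a Widom factor, and Theorem~\ref{thm:error}(1) is in the spirit of the Totik--Widom bound of~\cite{CSZ}. Regularizing by moving the boundary, and bounding a discrepancy by a defect of energy or potential, are standard ideas, see~\cite{FRL,Pr}. The factor two in Theorem~\ref{thm:growth} recalls Lyons' comparison of percolation with conductance~\cite{Ly}.

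\subsection{Organization of the paper}
Section~\ref{sec:basic} contains the inequalities used throughout. Theorems~\ref{thm:growth} and~\ref{thm:distr} are proved in Section~\ref{sec:growth}. Section~\ref{sec:error} treats Theorems~\ref{thm:error} and~\ref{thm:disc} and Corollary~\ref{cor:local}, and Section~\ref{sec:stirling} treats Theorem~\ref{thm:stirling}. In Section~\ref{sec:concluding} we answer Question 3.9 of~\cite{Am}. For the standard facts on electrical networks we refer to~\cite{LP}.

\section{Cuts and basic inequalities}\label{sec:basic}

\subsection{Series and parallel rules}
For a vertex $v$, let $\Gamma_v$ be the tree formed by $v$ and its descendants. For an edge $e=vw$, let $\Gamma_e=e\cup\Gamma_w$, rooted at $v$. Their factorials are written $a^v_j,a^e_j$, with value $\infty$ once no path is available, and their resistances are $H_v,H_e$. For a leaf $v$ we have $a^v_j=H_v=0$. The results of this section apply to these subtrees too, as long as the paths involved exist.

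Fix a factorial-determining sequence. Let $\omega_n(v)$ count the paths $\rho_j$, $j<n$, through $v$. Integrals over subsets of $\Gamma$ are with respect to length unless a measure is indicated. Put
\[U_n(\xi)=\int_{[\rt,\xi]}\omega_n,\qquad U_n(\rho)=\int_\rho\omega_n=\sum_{j<n}\langle\rho,\rho_j\rangle .\]
Let $\rho$ be an infinite path which has already been used. If it has infinite length, then $U_n(\rho)=\infty$. Otherwise it has infinitely many branching vertices. Leaving it at one of them, after its separation from the other used paths, gives an available path with smaller $U_n$, so $U_n(\rho)>a_n$. Thus $a_n$ is the minimum of $U_n$ over \emph{all} paths, and it is non-decreasing in $n$.

The following rules are immediate from the definition, see~\cite[\S2]{Am}. The paths $\rho_j$ which enter $\Gamma_v$, or which contain $e$, form the beginning of a factorial-determining sequence of $\Gamma_v$, or of $\Gamma_e$. For $e=vw$ we have $a^e_j=a^w_j+j\ell_e$. The sequence $(a^v_j)$ is the non-decreasing rearrangement of the union of the sequences $(a^e_j)$, over the edges $e$ leaving $v$. Finally, if $k=\omega_n(v)$ and $j=\omega_n(e)$, then
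\begin{equation}\label{eq:interlace}
a^v_k\leq a^e_j,\qquad\text{and}\qquad a^e_{j-1}\leq a^v_{k-1}\quad\text{if }j\geq1.
\end{equation}
For a spherically symmetric tree with $q(t)$ points at distance $t$, where $q(t)<\infty$ tends to infinity, the rules give Legendre's formula $a_j=\int_0^\infty\lfloor j/q(t)\rfloor\,dt$. In this case $R(x)=\int_0^xdt/q(t)$.

\subsection{Cuts}
For a cut $\Pi$, let $\Gamma_\Pi$ be the finite tree $\bigcup_{\xi\in\Pi}[\rt,\xi]$. Let $\eta_\Pi$ be the unit current flow from $\rt$ to $\Pi$ and $g_\Pi$ its voltage, both extended by zero. Let $\mu_\Pi$ be the hitting distribution on $\Pi$. Then
\[R_\Pi=g_\Pi(\rt)=\int_\Gamma\eta_\Pi^2\ \leq\ \int_\Gamma\eta_\Pi=\int|\xi|\,d\mu_\Pi=L_\Pi .\]
The cut $\{\rt\}$ is allowed, with $R_\Pi=L_\Pi=0$. A continuous piecewise affine function is \emph{harmonic} at a point, possibly the root, if its outgoing slopes there add up to zero. If $u$ is harmonic on $\Gamma_\Pi\setminus\Pi$, then $u(\rt)=\int u\,d\mu_\Pi$.

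The integral of $\eta_\Pi$ along any path is $R_\Pi$. Hence any flow $\theta$ of total amount $s$ from the root to the ground satisfies
\begin{equation}\label{eq:recip}
\int\Bigl(\int_{[\rt,\xi]}\theta\Bigr)d\mu_\Pi(\xi)=\int_\Gamma\theta\,\eta_\Pi=sR_\Pi .
\end{equation}
In particular $\int U_n\,d\mu_\Pi=nR_\Pi$.

For $x\in(0,\infty]$, let $\Pi(x,k)$ be the cut which stops each path as soon as it reaches distance $x$, generation $k$, or a leaf. As $k\to\infty$, its resistance increases to $R(x)$, where $R(\infty)=H$. If $R(x)<\infty$, its voltage increases to a function $g_x$ and its current converges to $\eta_x$. We have $H=\sup_\Pi R_\Pi=\lim_{x\to\infty}R(x)$.

In the transient case $g=g_\infty$ is positive except at the leaves, and $g(\xi)=H-\int_{[\rt,\xi]}\eta$. By~\eqref{eq:recip},
\begin{equation}\label{eq:green}
\int g\,d\mu_\Pi=H-R_\Pi=\int_\Gamma(\eta-\eta_\Pi)^2 .
\end{equation}
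For $e=vw$, Ohm's law gives $\eta(e)=g(v)/H_e$, and $g(w)=\eta(e)H_w$ if $\eta(e)>0$.

\subsection{Two bounds on the potential}
The first bound below reflects the fact that greedy sequences in ultrametric spaces minimize energy, see~\cite{GP}.

\begin{prop}\label{prop:pot}
{\rm(1)} For every $\xi\in\Gamma$, we have $U_{n+1}(\xi)\leq a_n+|\xi|$.

\noindent{\rm(2)} If $y=\min\{a_n,x\}$ is finite, then $U_n\geq y$ on $\Pi(x,k)$ for all large $k$.
\end{prop}

\begin{proof}
(1) We show that $\int_{[\rt,\xi]}(\omega_{n+1}-1)\leq a_n$ by induction on $n$, for all trees at once. Let $v$ be the last point of $[\rt,\xi]$ on $\rho_n$. The integral over $[\rt,v]$ equals $U_n(v)\leq a_n$. If $v=\xi$ or $\omega_n(v)=0$, the remaining integral is at most zero. Otherwise $v$ is a vertex and $k=\omega_n(v)$ lies between $1$ and $n$. Since $\omega_{n+1}=\omega_n$ on $(v,\xi]$, the induction hypothesis in $\Gamma_v$ bounds the remaining integral by $a^v_{k-1}\leq a^v_k=a_n-U_n(v)$.

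(2) Let $\xi\in\Pi(x,k)$. If $\xi$ is a leaf or lies on none of $\rho_0,\dots,\rho_{n-1}$, then $U_n(\xi)=U_n(\rho)\geq a_n$ for any path $\rho$ through $\xi$. If $\xi$ lies on one of them and $|\xi|=x$, then $U_n(\xi)\geq x$. For large $k$, the only other possibility is that $\xi$ is the vertex of generation $k$ on an infinite path $\rho_j$, $j<n$. The value of $U_n$ at that vertex tends to $U_n(\rho_j)>y$ as $k\to\infty$.
\end{proof}

Integrating these bounds against hitting distributions, and letting $k\to\infty$, we obtain the following.

\begin{cor}\label{cor:basic}
For every cut $\Pi$, we have $(n+1)R_\Pi\leq a_n+L_\Pi$. For every finite $x>0$,
\[(n+1)R(x)\leq a_n+x\qquad\text{and}\qquad\min\{a_n,x\}\leq nR(x).\]
In particular, $a_n\to\infty$, and $a_n\leq nH$ in the transient case.
\end{cor}

\subsection{A Harnack inequality for the discrepancy}
\begin{prop}\label{prop:harnack}
Let $x\in[a_n,\infty]$ with $R(x)<\infty$, and let $e=vw$ be an edge with $|w|\leq x$. Then
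\[g_x(v)\,|\omega_n(e)-n\eta_x(e)|\leq nR(x)-a_n .\]
\end{prop}

\begin{proof}
Take $\Pi=\Pi(x,k)$ with $k$ large, and put $Q=U_n-a_n+ng_\Pi$. The slope of $Q$ is $\omega_n-n\eta_\Pi$, a difference of two flows of the same total amount. So $Q$ is harmonic on $\Gamma_\Pi\setminus\Pi$, including at the root. By Proposition~\ref{prop:pot}(2) it is non-negative on $\Pi$, hence on $\Gamma_\Pi$.

Let $h$ be equal to $1$ at $v$, equal to $0$ on $\Pi$, and harmonic elsewhere. Denote its outgoing slopes at $v$ by $-c_i\leq0$, and put $c=\sum c_i$. Then $h/c$ is the Green function with pole $v$, so that $h(\rt)=c\,g_\Pi(v)$ by symmetry. The maximum principle gives $Q\geq Q(v)h$, with equality at $v$. The outgoing slopes $d_i$ of $Q$ at $v$ therefore satisfy $d_i\geq-c_iQ(v)$. As they add up to zero, $|d_i|\leq c\,Q(v)$. It follows that
\[nR_\Pi-a_n=Q(\rt)\geq Q(v)\,c\,g_\Pi(v)\geq g_\Pi(v)\,|\omega_n(e)-n\eta_\Pi(e)| .\]
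Now let $k\to\infty$.
\end{proof}

\section{Growth and distribution for arbitrary trees}\label{sec:growth}

\subsection{Proof of Theorem~\ref{thm:growth}}
The case $a_n=0$ is trivial. Otherwise take $x=a_n$ in Corollary~\ref{cor:basic}. For a single edge of length one, $a_n=n$ and $R(n)=1$, so the upper bound is attained. For an edge of length one followed by $n+1$ parallel edges of length $n$, we have $a_n=n$ and $R(n)=1+\frac{n-1}{n+1}=\frac{2n}{n+1}$, so the lower bound is attained.\qed

\subsection{Proof of Theorem~\ref{thm:distr}(2)}
Suppose that $R(2x)/R(x)\to1$. For every $\epsilon>0$ we have $R(\epsilon a_n)\sim R(a_n)$ and, by Corollary~\ref{cor:basic}, $nR(\epsilon a_n)\leq(1+\epsilon)a_n$. Together with $a_n\leq nR(a_n)$, this gives $a_n\sim nR(a_n)$.

The ratio $z_n=a_{2n}/a_n$ thus satisfies $z_n\sim2R(z_na_n)/R(a_n)$. For large $x$ and all $z\geq1$, repeated doubling gives $R(zx)\leq\sqrt{2z}\,R(x)$. So $z_n$ is bounded, and therefore $z_n\to2$.

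For $e=vw$, the ratio $g_x(v)/R(x)$ stays bounded away from zero as $x\to\infty$. Indeed, if $H=\infty$ we use $g_x(v)\geq R(x)-|v|$, and if $H<\infty$ we use that $g_x(v)$ is eventually positive and non-decreasing in $x$. Proposition~\ref{prop:harnack} with $x=a_n$ now gives $\omega_n(e)-n\eta_{a_n}(e)=o(n)$.

Conversely, suppose that $a_{2n}/a_n\to2$, and fix a power of two $K$. For large $x$, choose $n$ with $a_n\leq x<a_{n+1}\leq a_{2n}$. By Corollary~\ref{cor:basic},
\[Kn\,R(2x)\leq a_{Kn}+2x\leq(K+4+o(1))\,a_n\leq(K+4+o(1))\,nR(x).\]
As $K$ is arbitrary, $R(2x)/R(x)\to1$.\qed

\subsection{Proof of Theorem~\ref{thm:distr}(1)}
Let $e=vw$, $x=a_n$, $y=x-|v|$ and $j=\omega_n(e)$. Let $R^e$ be the function $R$ of the tree $\Gamma_e$. Since $R(x)\to\infty$, Theorem~\ref{thm:growth} gives $n=o(x)$. Every path through $e$ has $U_n\geq x$, so $a^e_j\geq x-n|v|$. In particular $j\geq1$ for large $n$, and then $a^e_{j-1}\leq x$. Corollary~\ref{cor:basic}, applied to $\Gamma_e$, yields
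\[x-n|v|\leq jR^e(y)\leq2x .\]
By Ohm's law, $\eta_x(e)R^e(y)=g_x(v)\sim R(x)$. Hence
\begin{equation}\label{eq:ratio}
\frac{\omega_n(e)}{n\,\eta_x(e)}\sim\frac{jR^e(y)}x\cdot\frac x{nR(x)} .
\end{equation}
The first factor lies in $[1-o(1),2]$, and the second in $[\frac12,1]$.

To reach the endpoints, put $t_{-1}=0$, $t_i=2^{2^i}$ and $q_i=2^{i^2}$ for $i\geq0$. Let $\Sigma$ be the spherically symmetric tree with $q(t)=q_i$ for $t_{i-1}<t\leq t_i$. Take $j=q_{i+1}-1$ and $x=j!_\Sigma$. As $i\to\infty$, Legendre's formula gives
\[x\sim\frac{q_{i+1}}{q_i}\,t_i,\qquad R^\Sigma(x)\sim\frac{t_i}{q_i}+\frac x{q_{i+1}}\sim\frac{2x}j .\]
First attach to the root of $\Sigma$ an infinite ray with first edge $e$. For $n=j+1$ we get $a_n=x$, $\omega_n(e)=1$ and $\eta_x(e)=R(x)/x\sim2/n$. The ratio tends to $\frac12$.

Next attach instead a spherically symmetric tree with $q(t)=2^{\lfloor\log_2(1+t)\rfloor}$, and let $e$ be the first edge of $\Sigma$. Since $R^\Sigma(t)\geq t^{1-o(1)}$, the union has $R(t)\sim\log_2t$. By part (2), the second factor in~\eqref{eq:ratio} tends to $1$. Choose $n$ so that $e\subset\rho_n$ and $\omega_n(e)=j$. Then $a_n=x$, and the first factor tends to $2$.\qed

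\section{The error term for transient trees}\label{sec:error}

\subsection{Upper bound on the sum of the factorials}
Corollary~\ref{cor:basic} bounds each $a_n$ from below by $(n+1)R_\Pi-L_\Pi$. On average, a converse holds once $L_\Pi$ is halved. For $t\geq0$, put
\[b(t)=\sup_\Pi\bigl(tR_\Pi-\tfrac12L_\Pi\bigr).\]
This function is non-negative and non-decreasing, and it vanishes on $[0,\frac12]$.

\begin{prop}\label{prop:sum}
For every $n$, we have $\sum_{m<n}a_m\leq\int_0^nb(t)\,dt$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:pot}(2), there is a cut $\Pi$ on which $U_m\geq a_m$ for all $m<n$. The truncations of $\rho_0,\dots,\rho_{n-1}$ are then factorial-determining for $\Gamma_\Pi$, with the same $a_m$. Since cuts of $\Gamma_\Pi$ are cuts of $\Gamma$, we may assume that the tree is finite.

Put $A(t)=\int_0^ta_{\lfloor s\rfloor}ds$ and $B(t)=\int_0^tb(s)\,ds$. We prove that $A\leq B$ on $[0,\infty)$ by induction on the number of edges. For a point, both functions vanish.

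\medskip\noindent(I) \emph{The root has a single edge $e=\rt w$.} Adding $e$ to $\Gamma_w$ adds $\ell_e$ to both $R_\Pi$ and $L_\Pi$. Hence $b(t)\geq b_w(t)+\ell_e(t-\frac12)_+$, and
\[B(t)\geq B_w(t)+\tfrac12\ell_e(t-\tfrac12)_+^2,\qquad A(t)=A_w(t)+\ell_e\int_0^t\lfloor s\rfloor\,ds .\]
The last integral vanishes for $t\leq1$, and always equals $\frac12(t-\frac12)^2-\frac12(t-\lfloor t\rfloor-\frac12)^2$. So $A\leq B$.

\medskip\noindent(II) \emph{The root has several branches $\Gamma_1,\dots,\Gamma_d$.} We use Legendre duality. If $f\geq0$ is non-decreasing and unbounded on $[0,\infty)$ and $F(t)=\int_0^tf$, then
\[F^*(x):=\sup_{t\geq0}\bigl(tx-F(t)\bigr)=\int_0^x\operatorname{meas}\{f\leq y\}\,dy,\qquad F(t)=\sup_{x\geq0}\bigl(tx-F^*(x)\bigr).\]
So $A\leq B$ is equivalent to $A^*\geq B^*$, and it suffices to show that $A^*$ and $B^*$ are additive over the branches. For $A$, the integrand is $\#\{m:a_m\leq y\}$, which is additive by the parallel rule. For $B$, it is
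\[\inf_{\Pi\neq\{\rt\}}\frac{y+L_\Pi/2}{R_\Pi}.\]
A cut $\Pi\neq\{\rt\}$ is the union of arbitrary cuts $\Pi_i\neq\{\rt\}$ of the branches, and the current entering $\Gamma_i$ is $R_\Pi/R_{\Pi_i}$. Thus $1/R_\Pi=\sum1/R_{\Pi_i}$ and $L_\Pi/R_\Pi=\sum L_{\Pi_i}/R_{\Pi_i}$, and the infimum is additive as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:error}}
The function $\Lambda$ is non-negative, non-decreasing and concave. Part (1) is contained in Corollary~\ref{cor:basic}. Optimality is proved in Section~\ref{sec:opt}.

\begin{proof}[Proof of {\rm(2)}]
If $\Gamma$ has no branching vertex, it is a segment and $\Lambda=0$. Otherwise, remove the segment from the root to the first branching vertex. This does not change $W_m$. It does not decrease $\Lambda$, because $H-R_\Pi$ and $L_\Pi-R_\Pi$ are unchanged for the remaining cuts. So we may assume that the root is branching. Then $a_1=0$, hence $\Lambda(1)\geq W_1=H$, and concavity gives $\int_0^1\Lambda\geq H/2$.

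For $t\geq\frac12$ we have $b(t)=(t-\frac12)H-\frac12\Lambda(2t-1)$. By Proposition~\ref{prop:sum},
\begin{align*}
\sum_{m=1}^nW_m&\geq\frac{n(n+1)}2H-\int_0^{n+1}b=-\frac H8+\frac14\int_0^{2n+1}\Lambda\\
&\geq\frac14\int_1^{2n+1}\Lambda\geq\frac12\sum_{m=1}^n\Lambda(2m-1)\geq\frac12\sum_{m=1}^n\Lambda(m).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
We use the super-additivity $a_{m+m'}\geq a_m+a_{m'}$ of~\cite[Proposition 2.10]{Am}, which says that $W$ is sub-additive. We also use Kneser's theorem~\cite{Kn}: if $X$ is a non-empty subset of a finite abelian group and $K$ is the stabilizer of the $k$-fold sumset $kX$, then $|kX|\geq k|X+K|-(k-1)|K|$.

Put $y=\epsilon\Lambda(n)$ and $E=\{1\leq m\leq n:W_m\leq y\}$. We have $1\in E$, since $W_1\leq H$. Let $s=|E|$, $l=\max E$ and $k=\lfloor2n/s\rfloor$. The image $X$ of $E$ in $\mathbb Z/l\mathbb Z$ has $s$ elements and contains $0$ and $1$. If $kX$ were not the whole group, $X$ would meet two cosets of $K$. We would then get $|kX|\geq\frac{k+1}2|X+K|>n\geq l$, which is absurd.

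Put $M=kl\geq n$. Every $m\in(M,4M]$ is thus a sum of $k$ elements of $E$ and at most $4k$ copies of $l$, so that $W_m\leq5ky$. Using (2) up to $4M$ and (1) up to $M$, we find
\[15Mky\geq\sum_{M<m\leq4M}W_m\geq\frac12\sum_{M<m\leq4M}\Lambda(m)-\frac12\sum_{m=1}^M\Lambda(m)\geq M\Lambda(M)\geq M\Lambda(n).\]
Hence $1\leq15k\epsilon\leq30\epsilon n/s$.
\end{proof}

\begin{proof}[Proof of {\rm(4)}]
Put $\lambda(\xi)=|\xi|+g(\xi)-H=\int_{[\rt,\xi]}(1-\eta)$. The subtree defining $\widehat R(n)$ is $\{\lambda\leq ng\}$, and by~\eqref{eq:green},
\[\Lambda(n)=\inf_\Pi\int(\lambda+ng)\,d\mu_\Pi .\]
For a cut in that subtree the integral is at most $2n(H-R_\Pi)$. This gives the upper bound.

For the lower bound, take any cut $\Pi$, and let $u$ be the harmonic extension to $\Gamma_\Pi$ of the values of $\lambda+ng$ on $\Pi$. At a vertex with $d\geq1$ children, the outgoing slopes of $\lambda$ add up to $d-1\geq0$. So $\lambda$ is subharmonic, and $u\geq\lambda$. Replace each $\xi\in\Pi$ by the first point of $[\rt,\xi]$ where $\lambda=ng$, if there is one. We obtain a cut $\Pi'\subset\{\lambda\leq ng\}$ on which $u\geq ng$. Therefore
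\[\int(\lambda+ng)\,d\mu_\Pi=u(\rt)=\int u\,d\mu_{\Pi'}\geq n(H-R_{\Pi'})\geq n\bigl(H-\widehat R(n)\bigr).\qedhere\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:local}}
By~\eqref{eq:green}, $\Lambda(m)+H$ is the infimum over $\Pi$ of the integral of $(m+1)(\eta-\eta_\Pi)^2+\eta_\Pi$. Bounding the integrand from below, we get, for every transient tree,
\begin{equation}\label{eq:lower}
\Lambda(m)+H\geq\sum_e\ell_e\Bigl(\eta(e)-\frac1{4m}\Bigr)_+ .
\end{equation}
In the tree of $S$, generation $k$ has at most $q^k$ edges, which carry a total current of one. Summing over $1\leq k\leq\log_qm$ gives $\Lambda(m)\geq\log_qm-H-2$, and Theorem~\ref{thm:error}(2) gives the inequality. For the whole ring, $W_m=s_q(m)/(q-1)$, whose mean over $m\leq n$ is $\frac12\log_qn+O(1)$, see~\cite{De}.\qed

\subsection{Proof of Theorem~\ref{thm:disc}}
Put $\Delta=|\omega_n(e)-n\eta(e)|$. The bound $\Delta\leq W_n/g(v)$ is Proposition~\ref{prop:harnack} with $x=\infty$. For a vertex $v$ with $k=\omega_n(v)\geq1$, put $y(v)=a^v_{k-1}$. If $e=vw$ and $j=\omega_n(e)\geq1$, then~\eqref{eq:interlace} reads
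\begin{equation}\label{eq:drop}
(j-1)\ell_e+y(w)\leq y(v).
\end{equation}

\begin{claim}
We have $y(v)\leq ng(v)$ whenever $\omega_n(v)\geq1$.
\end{claim}
\begin{proof}
At the root, $a_{n-1}\leq nH$. Suppose that the claim holds at $v$. If $j-1\geq n\eta(e)$, then~\eqref{eq:drop} gives $y(w)\leq ng(v)-n\eta(e)\ell_e=ng(w)$. Otherwise $\eta(e)>0$, and $y(w)\leq(j-1)H_w\leq n\eta(e)H_w=ng(w)$.
\end{proof}

By the claim and~\eqref{eq:drop}, we have $\omega_n(e)-1\leq ng(v)/\ell_e$. The same bound holds for $n\eta(e)$, so $\Delta-1\leq ng(v)/\ell_e$. Multiplying by $\Delta\leq W_n/g(v)$ gives $(\Delta-1)_+^2\leq nW_n/\ell_e$.

Suppose now that $\ell\equiv1$, that there are no leaves, and that $H_e\leq\kappa$ for all $e$. Then $g(w)\leq(1-1/\kappa)g(v)$ for each edge $vw$, in $\Gamma$ and in all the trees $\Gamma_v,\Gamma_e$. Apply Theorem~\ref{thm:error}(1) and~\eqref{eq:green} to the sphere of radius $\lceil\kappa\log n\rceil$. In all these trees, the errors $W_j$ with $j\leq n$ are then $O_\kappa(\log n)$. So~\eqref{eq:interlace} gives $|\omega_n(e)H_e-\omega_n(v)H_v|\leq C_\kappa\log n$ for $e=vw$. Since $\eta(w)H_e=\eta(v)H_v=g(v)$, this means
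\[\Bigl|\frac{\omega_n(w)}{\eta(w)}-\frac{\omega_n(v)}{\eta(v)}\Bigr|\leq\frac{C_\kappa\log n}{g(v)} .\]
Sum over the edges of $[\rt,w]$. As $1/g$ grows geometrically, $|\omega_n(w)/\eta(w)-n|\leq\kappa\,C_\kappa\log n/g(v)$. We conclude using $\eta(w)\leq g(v)$.\qed

\subsection{Optimality}\label{sec:opt}
For the $q$-ary tree we have seen that $\sum_{m\leq n}W_m=\frac12n\log_qn+O(n)$ and $\Lambda(m)\geq\log_qm-O(1)$. So the constant $\frac12$ in Theorem~\ref{thm:error}(2) cannot be increased.

Next, join at the root an edge $f$ of length one, ending at a leaf, and a comb with first edge $e$. The comb is an infinite ray with an infinite tooth at each distance $t_i=2^{2^i}$, $i\geq1$. It is recurrent, so $H=1$ and $\eta(e)=0$. Put $j=\omega_n(e)$. From $\omega_n(f)-1\leq a_n\leq\omega_n(f)$ we get $j\leq W_n\leq j+1$. Since $a_n\leq a^e_j\leq jt_j$ and $a_n\sim n$, we have $j\geq\log_2\log_2n-O(1)$. Let $\Pi$ consist of the leaf and of the $q=\log_2\log_2n+O(1)$ points of the comb at distance $n^2$. Then $1-R_\Pi\leq q/n^2$ and $L_\Pi-R_\Pi=n^2(1-R_\Pi)$, so $\Lambda(n)\leq q+q/n$. Thus the three numbers
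\[g(\rt)\,|\omega_n(e)-n\eta(e)|,\qquad W_n,\qquad\Lambda(n)\]
all equal $\log_2\log_2n+O(1)$. This settles Theorem~\ref{thm:error}(1) and the first term in Theorem~\ref{thm:disc}.

For the second term, join at the root an edge of length $1/m$, ending at a leaf, and an edge $e$ of length one followed by $m+1$ infinite rays. For $n=m^2+m+2$ we have $W_n=1+1/m$, $\eta(e)=0$ and $\omega_n(e)=m+1$, which is asymptotic to $1+\sqrt{nW_n}$ as $m\to\infty$.

Finally, let the root have two unit edges $e$ and $f$, followed by the binary and the ternary tree respectively. Then $a^e_j=2j-s_2(j)$, $a^f_i=\frac32i-\frac12s_3(i)$ and $\eta(e)=\frac37$. Choose $n$ with $e\subset\rho_n$ and $j=\omega_n(e)=2^k-1$, and put $i=n-j$. The inequality $a^f_{i-1}\leq a_n=2j-k$ gives
\[\omega_n(e)-n\eta(e)=\tfrac27\bigl(2j-\tfrac32i\bigr)\geq\tfrac27(\log_2n-\log_3n)-O(1).\]

\section{A Stirling formula}\label{sec:stirling}

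\subsection{A variance estimate for finite trees}
Let $F$ be a finite tree which is not a point, with factorials $a^F_j$. Let $h$ and $L$ be the values of $R_\Pi$ and $L_\Pi$ for the cut formed by its leaves. Define
\begin{align*}
N(x)&=\#\{j:a^F_j\leq x\},& Y(x)&=hN(x)-x-\tfrac12L,\\
Z_j&=(j+\tfrac12)h-\tfrac12L-a^F_j,& J(t)&=\frac1h\int_0^{th}Y(x)^2\,dx .
\end{align*}
Corollary~\ref{cor:basic} gives $(j+1)h-L\leq a^F_j\leq jh$. Hence $t<N(th)\leq t+L/h$ and $|Y|\leq L/2$. In particular $J(t)\leq tL^2$.

\begin{prop}\label{prop:var}
\begin{itemize}
\item[(1)] $J(t)\leq\sum_{j<N(th)}\bigl(Z_j^2+\frac{h^2}{12}\bigr)\leq J(t)+\frac{L^3}{12h}$.
\item[(2)] If $F$ is the union of branches $F_i$ at the root, and $p_i=h/h_i$, then $J(t)\leq\sum_iJ_i(p_it)$.
\item[(3)] If $F$ is an edge of length one followed by a tree $F'$ which is not a point, then
\[J(t)\leq J'(t)+\frac{th+L}6+\frac{L^3}{12h'} .\]
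\end{itemize}
\end{prop}

\begin{proof}
(1) The function $Y$ starts from $Y(0^-)=-L/2$, has slope $-1$, and jumps from $Z_j-h/2$ to $Z_j+h/2$ at $a^F_j$. Equal factorials give successive jumps. Following the variation of $Y^3/3$, we get
\[\tfrac13\bigl(Y(th)^3+\tfrac18L^3\bigr)=-hJ(t)+h\sum_{j<N(th)}\bigl(Z_j^2+\tfrac1{12}h^2\bigr).\]
The left side lies in $[0,L^3/12]$.

(2) We have $\sum p_i=1$, $N=\sum N_i$ and $L=\sum p_iL_i$. Hence $Y=\sum p_iY_i$, and $Y^2\leq\sum p_iY_i^2$.

(3) Here $h=h'+1$, $L=L'+1$ and $Z_j=Z'_j$. If $a^{F'}_j+j\leq t(h'+1)$, then $a^{F'}_j\leq th'$. This is clear for $j\geq t$, and follows from $a^{F'}_j\leq jh'$ for $j<t$. So $N(th)\leq N'(th')$. Apply the first inequality of (1) to $F$ and the second to $F'$, and use $N(th)(h^2-h'^2)\leq2(th+L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stirling}}
Since $g$ is positive and tends to zero, $\eta$ is positive on every edge, and $g(\rho(k))=\sum_{i>k}\eta(\rho(i))$. In particular $\delta\geq c$. For $0<s<H$, let $\tau_\rho(s)$ be the distance from the root to the point of $\rho$ where $g=s$. For almost every $\rho$,
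\begin{equation}\label{eq:typical}
\tau_\rho(s)\sim\frac{\log(1/s)}{\delta(\rho)}\quad(s\to0),\qquad H_{\rho(k)}=\sum_{i>k}\frac{\eta(\rho(i))}{\eta(\rho(k))}=o(k).
\end{equation}
For the second estimate, bound the terms with $i\leq(1+\epsilon)k$ by one; the others have a sum tending to zero.

Let $n$ be large and $F=\{g\geq1/n\}$. This is a finite tree of depth at most $D=C_1\log n$, for a constant $C_1$. Its unit current flow is the restriction of $\eta$, and its resistance is $h=H-1/n$. By dominated convergence, $L=\int\tau_\rho(1/n)\,d\mh\sim\gamma\log n$. We use the indices $e$ and $w$ for the quantities attached to $F\cap\Gamma_e$ and $F\cap\Gamma_w$.

\begin{claim}\label{claim:var}
We have $\sum_{m\leq n}Z_m^2=o(n\log^2n)$.
\end{claim}

\begin{proof}
Put $s=(D^5+1)/n$. Call an edge $e=vw$ \emph{inner} if $g(w)\geq s$, and \emph{outer} if $g(v)\geq s>g(w)$. For an inner edge, $t=n\eta(e)$ satisfies $th_w=ng(w)-1\geq D^5$. As $h_w\leq D$, also $t\geq D^4$. Since $L_e\leq D$ and $h_e\geq1$, Proposition~\ref{prop:var}(3) gives
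\[J_e(t)\leq J_w(t)+th_e .\]
Starting at the root, alternate this inequality with Proposition~\ref{prop:var}(2). On reaching an outer edge, use $J_e(t)\leq tL_e^2$. We obtain
\[\frac{J(n)}n\leq\sum_{e\text{ inner}}\eta(e)h_e+\sum_{e\text{ outer}}\eta(e)L_e^2 .\]
The first sum is the $\mh$-integral of the sum of $h_e$ over the inner edges of $\rho$, and $h_e\leq\min\{H_e,D\}$. By Jensen's inequality, the second sum is at most the integral of $(\tau_\rho(1/n)-\tau_\rho(s)+1)^2$. Both integrands are at most $(D+1)^2$, and by~\eqref{eq:typical} both are $o(D^2)$ almost everywhere. Hence $J(n)=o(nD^2)$. The claim follows from Proposition~\ref{prop:var}(1), since $N(nh)>n$.
\end{proof}

The series and parallel rules give $a^F_m\leq a_m$. For $m\leq n$, it follows that
\[W_m\leq1+mh-a^F_m\leq1+\tfrac12L+Z_m .\]
By Claim~\ref{claim:var}, the positive part of $W_m-\frac\gamma2\log n$ has mean $o(\log n)$ over $1\leq m\leq n$. On the other hand,~\eqref{eq:lower} and Fatou's lemma give
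\[\Lambda(m)+H\geq\int\sum_{k\geq1}\Bigl(1-\frac1{4m\,\eta(\rho(k))}\Bigr)_+d\mh\geq(\gamma-o(1))\log m .\]
By Theorem~\ref{thm:error}(2), the mean of $W_m$ is then at least $(\frac\gamma2-o(1))\log n$. Together, the two estimates yield
\[\frac1n\sum_{m=1}^n\Bigl|W_m-\frac\gamma2\log n\Bigr|=o(\log n).\]
So for each $\epsilon>0$, the integers $m$ with $|W_m/\log m-\gamma/2|>\epsilon$ have density zero. A diagonal argument gives the first assertion of the theorem.

\medskip

Consider finally a Galton--Watson tree without leaves, with mean offspring $\bar m\in(1,\infty)$. It is almost surely transient. By the theorem of Lyons, Pemantle and Peres~\cite{LPP}, almost surely $\delta$ exists $\mh$-almost everywhere and equals a finite constant, the dimension of $\mh$. It remains to check the decay of $g$. By Ohm's law,
\[g(v)/H=\prod_{\rt<w\leq v}(1+1/H_w)^{-1}.\]
For $w<v$, the number $1/H_w$ is at least the total conductance of the branches at $w$ which do not contain $v$. Let $K_i$ be the total conductance of the branches at the root other than the $i$-th, and put $\psi(s)=\mathbb E\sum_i(1+K_i)^{-s}$. Independence of disjoint subtrees gives
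\[\mathbb E\sum_{|v|=k+1}(g(v)/H)^s\leq\bar m\,\psi(s)^k .\]
As $s\to\infty$, $\psi(s)$ tends by dominated convergence to the probability of having one child, which is less than one. Choose $s$ and $\beta$ with $\psi(s)<\beta<1$. Then $\sum_v\beta^{-|v|}g(v)^s<\infty$ almost surely, which gives the required decay.\qed

\section{Concluding remarks}\label{sec:concluding}

\subsection{Two branching trees with the same factorials}
By the results above, the factorials determine $H$, the order of $\Lambda$, and for Galton--Watson trees the dimension of the harmonic measure. Let $\mathcal T_d$ be the class of trees of standard length in which every vertex has between $2$ and $d$ children. Question 3.9 of~\cite{Am} asks whether the factorials determine a tree of $\mathcal T_d$ up to isomorphism.

\begin{prop}
For all sufficiently large $d$, there are two non-isomorphic trees in $\mathcal T_d$ with the same factorial sequence.
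\end{prop}

\begin{proof}
Let $x_j$ be the factorials of the binary tree. Say that a tree has \emph{type} $(q,m)$ if there are integer \emph{offsets} $0\leq c_0\leq\dots\leq c_{q-1}\leq m$ such that
\[a_{jq+i}=x_j+jm+c_i\qquad(j\geq0,\ 0\leq i<q).\]
A tree may have several types. Joining trees of types $(q_i,m)$ at their roots gives a tree of type $(\sum q_i,m)$, whose offsets are the multiset union of the given ones. Adding an edge above the root turns the type $(q,m)$ into $(q,m+q)$, with offsets $c_i+i$.

Call a tree a \emph{branch} if its root has one child. For a multiset $X$ of at least two branches, let $[X]$ be the branch obtained by joining them and adding an edge above the root. Different multisets of isomorphism classes give non-isomorphic branches.

Let $B$ be the binary tree with an edge above its root, which has type $(1,1)$. Since $B=[2B]$, it also has types $(2,3)$ and $(4,7)$. The branch $A=[6B]$ has type $(6,7)$. Hence the three non-isomorphic branches $[6B]$, $[2A+3B]$ and $[4A]$ all have type $(24,31)$. The multisets of $47$ branches chosen among these three give $\binom{49}2=1176$ non-isomorphic branches of type $(1128,1159)$.

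For each of them, record the multiplicities of the offsets as a non-zero vector in $\mathbb Z_{\geq0}^{1160}$. These $1176$ vectors satisfy a non-trivial integer relation. Double it, and separate the positive and negative coefficients. We get two different multisets of at least two branches with the same total offsets. Joining each multiset at a root gives the two trees.
\end{proof}

The class $\mathcal T_2$ has only one element, and the argument does not reach small values of $d$.

\begin{question}
Do the factorials distinguish the trees of $\mathcal T_3$?
\end{question}

\subsection{Lower bounds on the discrepancy}
Unlike Theorem~\ref{thm:error}, Theorem~\ref{thm:disc} has no matching lower bound valid for each tree. Indeed, a transient spherically symmetric tree has $|\omega_n(e)-n\eta(e)|<1$, whatever the size of $W_n$. It would be interesting to describe all the trees of bounded discrepancy.

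\end{document}
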